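# Universality of Lyapunov spacings in all ten symmetry classes, without the random phase property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludwig, Schulz-Baldes and Stolz computed the Lyapunov spectrum of transfer matrices $Re^{\lambda P}$ in the ten symmetry classes. They assumed a random phase property, fixed the matrix size $n$, and let $\lambda\to0$. We remove all three restrictions when $P$ is of Wigner type, allowing Bernoulli entries. The weak-disorder formula holds for every individual spacing, with a relative error uniform in $n$. At every fixed $\lambda>0$ we find the exact asymptotics of every spacing as $n\to\infty$, including the spacing that determines the localization length. The limits depend neither on $R$ nor on the entry distribution.

## 1. Introduction

### 1.1 Previous results

Consider i.i.d. matrices $T=Re^{\lambda P}$ in a classical group, with $R$ unitary. The *random phase property* (RPP) assumes that the stationary measure on flags is Haar measure. Under this assumption, the main theorem of [LSS], extending [RS], gives an equidistant Lyapunov spectrum up to $O(\lambda^3)$ at fixed $n$. The spacings have order $\lambda^2/n$, so this error does not resolve them at fixed $\lambda$ and large $n$.

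The strongest related results I know are the following.

* **Fixed size.** An approximate RPP holds as $\lambda\to0$ for certain models, including the Wegner orbital model [SS]. See also [SB].
* **Invariant ensembles.** There are exact formulas [N, F] and a limiting global law [N, K]. Grabsch [G] recently derived the exact spectrum for a unitarily invariant Gaussian white-noise potential.
* **Independent entries.** The global law is universal [IN, HJ]. There is numerical evidence for local universality [ABK].
* **Individual gaps.** Bednarski, DeWitt and Quas [BDQ] give lower bounds for absolutely continuous noise. Drogin [D] proves lower bounds $c/n$ for the GOE block Anderson model and for laws with sufficiently smooth densities. He notes that his criterion cannot apply to discrete laws. For Bernoulli entries he determines the top exponent up to $O(1/n)$.
* **Localization length.** Yin [Y] determines it for the GUE block Anderson model, up to arbitrarily small powers of the width.

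None of these gives the asymptotics of a single spacing for a non-invariant ensemble at fixed coupling. For discrete disorder they do not give a lower bound of the correct order. We obtain both for the models of [LSS].

### 1.2 The model

Let $G\subset GL(n,\mathbb C)$ be one of the following groups, realized as in [LSS, §1]. We assume $r\ge3$ and $0\le N'-N\le b$, where $b\ge1$ is fixed.

| Class | $G$ | $n$ | $r$ | $d$ | $\eta$ | $\#\Gamma$ | root multiplicities |
|---|---|---|---|---|---|---|---|
| A | $GL(N,\mathbb C)$ | $N$ | $N$ | 1 | 1/2 | 1 | 2 |
| AI | $GL(N,\mathbb R)$ | $N$ | $N$ | 1 | 1/2 | 2 | 1 |
| AII | $U^*(2N)$ | $2N$ | $N$ | 2 | 1 | 2 | 4 |
| AIII | $U(N,N')$ | $N+N'$ | $N$ | 1 | 1/2 | 2 | 2, 1, $2(N'-N)$ |
| CI | $Sp(2N,\mathbb R)$ | $2N$ | $N$ | 1 | 1 | 4 | 1, 1, 0 |
| DIII | $SO^*(2N)$ | $2N$ | $\lfloor N/2\rfloor$ | 2 | 1/2 | 4 | 4, 1, $4(N-2r)$ |
| BDI | $O(N,N')$ | $N+N'$ | $N$ | 1 | 0 | 4 | 1, 0, $N'-N$ |
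| CII | $Sp(2N,2N')$ | $2N+2N'$ | $N$ | 2 | 3/2 | 4 | 4, 3, $4(N'-N)$ |
| D | $O(N,\mathbb C)$ | $N$ | $\lfloor N/2\rfloor$ | 1 | 0 | 2 | 2, 0, $2(N-2r)$ |
| C | $Sp(2N,\mathbb C)$ | $2N$ | $N$ | 1 | 1 | 2 | 2, 2, 0 |

Each $G$ is the fixed group of a group $\Gamma$ of commuting involutions. Besides the identity, $\Gamma$ contains at most one element with each of the differentials
$$X\mapsto U\bar XU^{-1},\qquad X\mapsto -JX^*J,\qquad X\mapsto -U'X^tU'^{-1}.$$
Here $J$ is a diagonal sign matrix, and $U,U'$ are signed permutation matrices with the same underlying involution $i\mapsto i'$. Put $J=0$ if the second type is absent, and $i'=i$ if the other two are absent. Let $K=G\cap U(n)$, with identity component $K_0$.

Give the Lie algebra $\mathfrak g$ the inner product $\operatorname{Re}\operatorname{Tr}X^*Y$. Choose an orthonormal basis $(X_a)$ such that each $X_a$ is supported on some $\{i,i'\}\times\{j,j'\}$ and its transpose. The usual entrywise bases have this property. A **Wigner element** is
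$$P=\sigma\sum_a\xi_aX_a,\qquad \sigma^2=\frac{\#\Gamma}{2n},$$
where the $\xi_a$ are independent, real, centered, of variance one, and satisfy $\mathbb Ee^{t\xi_a}\le e^{bt^2/2}$ for all real $t$. They need not be identically distributed, symmetric or continuous.

We study i.i.d. products of
$$T=Re^{\lambda P},\qquad R\in K_0\text{ independent of }P.$$
The law of $R$ is arbitrary, and $R=1$ is allowed. This includes the Dirac operators of [LSS, §4] with Wigner potentials, for example $T=e^{iEJ}e^{i\lambda JV}$.

Let $\gamma_1\ge\dots\ge\gamma_r$ be the top Lyapunov exponents, with the Kramers multiplicity $d$ removed. In the first three classes these are all the exponents. In the other seven, which we call *symmetric*, the remaining exponents are the $-\gamma_j$ and $n-2dr$ zeros. Put
$$\varrho_j=n/2-dj+\eta .$$

### 1.3 Results

Let $\mathbf c$ be a standard circular element, that is, the limit of normalized Ginibre matrices. Let $\mu_\lambda$ be the spectral law of $e^{\lambda\mathbf c^*}e^{\lambda\mathbf c}$. It has compact support in $(0,\infty)$. It is invariant under $x\mapsto1/x$, since $-\mathbf c^*$ is circular. Its mean is $\sum_m\lambda^{2m}/m!^2>1$, so it is not a point mass.

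For $t\in[0,1]$ define $y(t)>0$ and $v_\lambda(t)$ by
$$\int\frac{x-y}{tx+(1-t)y}\,d\mu_\lambda(x)=0,\qquad v_\lambda=-\frac{y'}{2y}.\tag{1}$$
Writing $D=tx+(1-t)y$, implicit differentiation gives
$$v_\lambda(t)=\frac{\int (x-y)^2D^{-2}\,d\mu_\lambda}{2y\int xD^{-2}\,d\mu_\lambda}>0 .$$
Inversion invariance gives $y(1-t)=1/y(t)$. Hence $v_\lambda(1-t)=v_\lambda(t)$ and
$$v_\lambda(\tfrac12)=2\,\frac{1-\mathcal T_\lambda}{\mathcal T_\lambda},\qquad \mathcal T_\lambda=\int\frac{4x}{(1+x)^2}\,d\mu_\lambda(x).$$
The number $\mathcal T_\lambda$ is the mean transmission probability of one scatterer.

**Theorem 1.** *Let $P$ be a Wigner element and $0<\lambda\le\Lambda$. The following hold for $1\le j<r$, with constants depending only on $b$ and $\Lambda$. The separate statements about $\gamma_r$ concern the symmetric classes.*

**(a) Universality.** *Each $\gamma_j-\gamma_{j+1}$, and $\gamma_r$, differs from its value for Gaussian $\xi_a$ by at most $C\lambda^3n^{-6/5}$.*

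**(b) Weak disorder, uniformly in $n$.**
$$\gamma_j-\gamma_{j+1}=\frac{\lambda^2}{n}\Big(d+O(\lambda^2+\lambda n^{-1/5})\Big),\qquad \gamma_r=\frac{\lambda^2}{n}\Big(\varrho_r+O(\lambda^2+\lambda n^{-1/5})\Big).$$

**(c) Arbitrary coupling.** *For fixed $\lambda$ and $n\to\infty$, uniformly in $j$ and in the laws of $R$ and $\xi_a$,*
$$n(\gamma_j-\gamma_{j+1})=d\,v_\lambda(dj/n)+o(1),\qquad n\gamma_r=2\varrho_r\,\frac{1-\mathcal T_\lambda}{\mathcal T_\lambda}+o(1).$$

In the symmetric classes, summing (b) gives
$$\gamma_j=\frac{\lambda^2\varrho_j}{n}\big(1+O(\lambda^2+\lambda n^{-1/5})\big)\qquad\text{whenever }\varrho_j\ne0.$$
This is the equidistance law of [LSS], without the RPP and with a dimension-free relative error. When $\varrho_r>0$, part (c) gives the localization length $1/\gamma_r$ of the unprotected channels with its exact constant. This is the Thouless relation.

In the first three classes, suppose that $P$ and $-P^*$ have the same law. Then $T$ and $(T^*)^{-1}$ have the same law, so $\gamma_j=-\gamma_{N+1-j}$. The smallest nonnegative exponent is therefore $0$ for odd $N$, and $(v_\lambda(\frac12)+o(1))/2N$ for even $N$.

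We also strengthen the theorem of [LSS] under its own hypothesis.

**Theorem 2.** *Let $P\in\mathfrak g$ have any law with $\|P\|\le1$, and let $0<\lambda\le\Lambda$. Assume the RPP, in the sense that (3) below holds with Haar measure on $K_0$. Let $P_0$ be the projection of $P$ onto the space $\mathfrak p_0$ of traceless Hermitian elements of $\mathfrak g$, and put $s=\mathbb E\operatorname{Tr}P_0^2/(\sigma^2\dim\mathfrak p_0)$. Then, uniformly in $n$,*
$$\gamma_j-\gamma_{j+1}=\frac{\lambda^2sd+O(\lambda^3)}n,$$
*and in the symmetric classes $\gamma_r=(\lambda^2s\varrho_r+O(\lambda^3))/n$.*

Our offsets for DIII, BDI, D, and for $N'\ne N$, correct those printed in [LSS]. For DIII with even $N$, ours agree with [RS].

The limitations are that $R$ must be unitary and, in Theorem 1, that the covariance of $P$ must be isotropic. Thus the block Anderson model is not covered. The rate $n^{-6/5}$ is not claimed to be optimal.

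**Method.** We reduce each gap to a rank-one subgroup, a classical device also used in [Le, D]. We then compare with Gaussian disorder by cumulant interpolation, as in [LP]. The direct error bound is $n^{-1/2}$, much larger than a gap. The main new step, Proposition 6, is a quantitative substitute for the RPP that supplies the missing cancellation. Like arguments in [SB, D], it uses stationarity to close a recursion.

## 2. Reduction to rank one

We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, and $\|\cdot\|_q$ for the probabilistic $L^q$ norm, $2\le q<\infty$. Put $\tau=n^{-1}\operatorname{Tr}$. The symbol $X^\#$ means $X$ or $X^*$. "Bounded" means bounded in terms of $b,\Lambda,q$.

### 2.1 Covariance and norm

For any orthonormal basis of $\mathfrak g$ and any matrix $B$,
$$\sigma^2\sum_aX_aBX_a^*=\tau(B)+O(\|B\|/n),\qquad \sigma^2\sum_aX_aBX_a=-\tau(JB)J+O(\|B\|/n).\tag{2}$$
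To see this, let $V$ run over the real basis $\{E_{ij},\sqrt{-1}E_{ij}\}$ of all matrices. Then $\sum X_a\otimes_{\mathbb R}X_a=\sum V\otimes_{\mathbb R}\operatorname{pr}V$, where $\operatorname{pr}$ is the average over $\Gamma$. Now use
$$\sum VBV^*=2\operatorname{Tr}B,\qquad \sum VB\bar V=2B^t,\qquad \sum VBV=\sum VBV^t=0.$$
Formula (2) also applies to the basis $(X_a^*)$.

For unit vectors $x,x'$, Bessel's inequality shows that $\operatorname{Re}\langle x,Px'\rangle$ is sub-Gaussian with parameter $O(1/n)$. A net argument gives $\mathbb P(\|P\|>t)\le e^{-cnt^2}$ for $t\ge t_0$.

We write $\Omega$ for any quantity $Ce^{C\|P\|}$, summing the norms if several Wigner elements occur. All moments of $\Omega$ are bounded.

### 2.2 The Furstenberg formula

We use standard structure theory [H]. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the anti-Hermitian and Hermitian parts, and let $\mathfrak a\subset\mathfrak p$ be maximal abelian. Write the Iwasawa decomposition of the identity component of $G$ as $g\in\kappa(g)e^{H(g)}\mathcal N$, with $\kappa(g)\in K_0$ and $H(g)\in\mathfrak a$. Identify roots with vectors in $\mathfrak a$. Let $\rho$ be half the sum of the positive roots, counted with multiplicity.

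In the standard coordinates $a_1,\dots,a_r$, the squared norm on $\mathfrak a$ is $d\sum a_j^2$ in the first three classes and $2d\sum a_j^2$ in the others. The table lists the multiplicity of $a_i-a_j$ in the first case, and those of $a_i\pm a_j$, $2a_i$, $a_i$ in the second. Summing the roots shows that **$n\sigma^2\rho$ has coordinates $\varrho_j$**.

Let $a(g)$ be the Cartan projection. The Lyapunov vector
$$\gamma=\lim_m m^{-1}\mathbb E\,a(T_m\cdots T_1)\in\mathfrak a$$
has the Lyapunov exponents as its eigenvalues. There is a stationary law $\nu$ for the chain $k\mapsto\kappa(Tk)$ on $K_0$ such that
$$\gamma=\int\mathbb E\,H(Tk)\,d\nu(k).\tag{3}$$

Here is the standard argument, which needs no irreducibility. For a unit highest weight vector $w$ of weight $\chi$, and $a$ in the positive chamber,
$$|\langle w,kw\rangle|\le e^{\chi(H(e^ak)-a)}\le1.$$
The left side is the modulus of a nonzero analytic function on $K_0$, so its logarithm is integrable. Thus $\int|H(gk)-a(g)|\,dk$ is bounded independently of $g$, at fixed $n$. Start the chain from Haar measure and use the cocycle identity for $H$. Any weak limit of the Cesàro averages of its laws satisfies (3).

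### 2.3 Blocks

Fix a simple root $\alpha$. Choose $\omega\in\mathfrak a$ so that, for simple roots $\beta$, one has $\beta(\omega)=0$ if $\beta=\alpha$ or $\beta\perp\alpha$, and $\beta(\omega)=1$ otherwise. Let $\pi_1,\pi_2,\dots$ be the spectral projections of $\omega$, in decreasing order of eigenvalue. We call them *blocks*, and put $\pi_{<j}=\sum_{i<j}\pi_i$, and similarly $\pi_{>j}$.

The root spaces of $\pm\alpha$ generate a simple ideal $\mathfrak g^\alpha$, of real rank one, in the centralizer of $\omega$. Put $\mathfrak p_\alpha=\mathfrak p\cap\mathfrak g^\alpha$. Let $L$ be the centralizer of $\omega$ in $K$. Its identity component $L_0$ acts transitively on the spheres of $\mathfrak p_\alpha$.

For $\alpha=a_i-a_{i+1}$, the blocks correspond to the indices below $i$, the pair $\{i,i+1\}$, the mirror images of these two sets in the symmetric classes, and the remainder. The exceptions are the last simple root in a symmetric class and the last two for the root system $D_r$. For these there are three blocks, and $\mathfrak g^\alpha$ is supported in the middle one, which has bounded size. This gives two facts.

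* There are at most five blocks. The algebra $\mathfrak g^\alpha$ is supported on one or two of them, which have bounded size. Call these *small*, and let $\pi_s$ be their sum.
* Each $\operatorname{Tr}J\pi_j$ is bounded. Indeed $J$ anticommutes with $\omega$, and $\operatorname{Tr}J$ is bounded.

Let $\mathcal A$ be the algebra of complex matrices commuting with $L$. It contains $J$ and the $\pi_j$. The unitary $1-2\pi_s$ is fixed by $\Gamma$, so it lies in $L$. Hence $\mathcal A$ commutes with $\pi_s$. Averaging over $L_0$ also gives
$$\operatorname{Tr}(Z_0A)=0\qquad(Z_0\in\mathfrak p_\alpha,\ A\in\mathcal A).\tag{4}$$

Every $g=e^{\lambda Y}$ factors uniquely as $g=ue^W\mathsf n$, with $u$ unitary, $W$ Hermitian and block diagonal, and $\mathsf n$ block upper unipotent. Explicitly, put $M=g^*g$ and
$$I_j=\pi_{<j}(\pi_{<j}M\pi_{<j}+1-\pi_{<j})^{-1},\qquad S_j=\pi_j(M-MI_jM)\pi_j+1-\pi_j.$$
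Then block Gram–Schmidt gives
$$W=\tfrac12\sum_j\log S_j,\qquad u=g\sum_j(1-I_jM)\pi_jS_j^{-1/2}.\tag{5}$$
The spectra of $S_j$ and of the matrix inverted in $I_j$ lie in $[e^{-2|\lambda|\|Y\|},e^{2|\lambda|\|Y\|}]$.

Since $\Gamma$ and $L$ fix $\omega$, uniqueness makes the factorization equivariant under both. In particular, for $Y\in\mathfrak g$ we have $u\in K_0$, $W\in\mathfrak p$ and $\mathsf n\in\mathcal N$.

Let $Z=Z(Y)$ be the projection of $W$ onto $\mathfrak p_\alpha$, and put $\Phi(Z)=\alpha(H(e^Z))$. We have $H(g)=H(e^W)$, and the ideal complementary to $\mathfrak g^\alpha$ does not contribute to $\alpha(H(e^W))$. Taking $Y=k^*Pk$, with $k\sim\nu$ independent of $(R,P)$, we get
$$\alpha(\gamma)=\mathbb E\,\Phi(Z(Y)),\qquad \kappa(Tk)=Rk\,u(Y)\,\ell,\quad \ell=\kappa(e^W)\in L_0.\tag{6}$$

The function $\Phi$ is a linear combination of logarithms of principal minors of $e^{2Z}$, in bounded dimension. Hence $|\Phi(Z)|\le C|Z|$, and its derivatives of bounded order are $O(e^{C|Z|})$.

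Put $\hat\alpha=\alpha/|\alpha|$ and $z=\langle\hat\alpha,Z\rangle=\langle\hat\alpha,W\rangle$. If the law of $Y$ is $L_0$-invariant, then $Z$ is rotation invariant, and
$$\mathbb Ez=0,\qquad \mathbb E\,\Phi(Z)=\alpha(\rho)\,\mathbb Ez^2+O(\mathbb Ez^4).\tag{7}$$
To prove this, write $Z=Z_{\mathfrak a}+V+V^*$ with $V=V_\alpha+V_{2\alpha}$ in the positive root spaces. The Campbell–Hausdorff formula gives
$$H(e^Z)=Z_{\mathfrak a}+[V,V^*]_{\mathfrak a}+O(|Z|^3),\qquad [V,V^*]_{\mathfrak a}=(|V_\alpha|^2+2|V_{2\alpha}|^2)\,\alpha.$$
If $m_\beta$ denotes the multiplicity of $\beta$, then $\mathbb E|V_\beta|^2=\frac12m_\beta\mathbb Ez^2$ and $\alpha(\rho)=\frac12(m_\alpha+2m_{2\alpha})|\alpha|^2$. The linear and cubic Taylor terms of $\Phi$ have mean zero. The remainder is globally $O(|Z|^4)$, because $|\Phi|\le C|Z|$. This proves (7).

## 3. A calculus of matrix functions

A *family* is a bounded tuple of matrices $Y_i=k^*(\sum_lc_{il}P^{(l)})k$. Here $k\in K_0$, the $c_{il}$ are bounded reals, and the $P^{(l)}$ are boundedly many independent Wigner elements. In this section $k$ is fixed. The law of a Gaussian family does not depend on $k$ and is invariant under conjugation by $K$.

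An *expression* is built, in a bounded number of steps, from constant matrices of bounded norm and the letters $e^{s\lambda Y_i^\#}$ with $|s|\le1$. The allowed steps are:

* sums and products;
* averaging over a parameter;
* inverting an expression whose inverse has norm at most $Ce^{C\sum\|Y_i\|}$ for all complex matrices $Y_i$.

Expressions have norm at most $\Omega$, and their adjoints are expressions. Call an expression *equivariant* if its constants lie in $\mathcal A$. Its Gaussian mean then lies in $\mathcal A$.

Both $u$ and $W$ are equivariant expressions, by (5) and the formulas
$$\log S=\int_0^1(S-1)(1-t+tS)^{-1}dt,\qquad S^{-1/2}=\frac2\pi\int_0^{\pi/2}(\cos^2t+S\sin^2t)^{-1}dt.$$

Let $\partial_a=\partial/\partial\xi_a$ and $\tilde X=k^*Xk$. For a family, $a$ runs over the coordinates of all the $P^{(l)}$. Duhamel's formula and the derivative of the inverse give, for bounded $m$,
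$$\partial_a^mF=(\lambda\sigma)^m\,\operatorname{Av}\big[F_0\tilde X_a^\#F_1\cdots\tilde X_a^\#F_m\big].\tag{8}$$
Here $\operatorname{Av}$ denotes a bounded sum of averages over deterministic parameters. The $F_i$ are expressions, the same for all coordinates of a given $P^{(l)}$. They are equivariant if $F$ is.

We also need cumulant interpolation [LP]. Let $\kappa_{m,a}$ be the cumulants of $\xi_a$. Then
$$\mathbb E\,\xi_ah(\xi_a)=\sum_{i=1}^5\frac{\kappa_{i+1,a}}{i!}\,\mathbb Eh^{(i)}(\xi_a)+O\Big(\mathbb E\big[(1+|\xi_a|^7)\sup_{|x|\le|\xi_a|}|h^{(6)}(x)|\big]\Big).$$
This is exact for polynomials of degree at most five, and follows in general from Taylor's formula.

Put $\xi^t=\sqrt t\,\xi+\sqrt{1-t}\,\zeta$, with $\zeta$ an independent standard Gaussian vector. This again defines Wigner elements. If $|\partial_a^7f|\le(\lambda\sigma)^7\Omega$, the second-order terms cancel and we obtain
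$$\frac d{dt}\mathbb Ef(\xi^t)=\sum_{m=3}^6\frac{t^{m/2-1}}{2(m-1)!}\,\mathbb E\sum_a\kappa_{m,a}\,\partial_a^mf(\xi^t)+O(\lambda^7n^{-3/2}).\tag{9}$$

From now on, $\delta=n^{-1/2}\log(2n)$.

**Lemma 3.** *Let $f=\langle x,Fx'\rangle$ for an expression $F$ and unit vectors $x,x'$.*

1. *One has $\|f-\mathbb Ef\|_q\le C\lambda\delta$. For Gaussian families, $\delta$ can be replaced by $n^{-1/2}$.*
2. *The mean $\mathbb Ef$ is within $C\lambda^3n^{-1/2}$ of its Gaussian value.*

*Proof.* Formula (8) gives
$$|\partial_a^mf|\le(\lambda\sigma)^m\Omega,\qquad \sum_a|\partial_af|^2\le(\lambda\sigma)^2\Omega,\qquad \sum_a|\partial_a^mf|\le n(\lambda\sigma)^m\Omega\quad(m\ge2).$$
The second bound is Bessel's inequality. For the third, bound the inner factors in norm and apply Cauchy–Schwarz to the two outer $X_a$'s, using $\sum_a|X_a^\#w|^2\le Cn|w|^2$ from (2). Part 2 now follows from (9). The Gaussian case of part 1 follows from the $L^q$ Poincaré inequality.

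In general, resample $\xi_a$, changing it by $\Delta_a$ and changing $f$ to $f^{(a)}$. The moment Efron–Stein inequality [BBLM] states that
$$\|f-\mathbb Ef\|_q\le C_q\Big\|\Big(\sum_a|f-f^{(a)}|^2\Big)^{1/2}\Big\|_q.$$
By Taylor's formula,
$$|f-f^{(a)}|\le|\Delta_a||\partial_af|+|\Delta_a|^2|\partial_a^2f|+(\lambda\sigma)^3\Omega e^{C|\Delta_a|}.$$
We have $\sum_a|\partial_a^2f|^2\le n(\lambda\sigma)^4\Omega$ and $\|\max_a\Delta_a^2\|_{2q}\le C\log(2n)$. There are $O(n^2)$ indices, so part 1 follows. ∎

Let $1=\sum p_j$ be a decomposition into boundedly many orthogonal projections with $\operatorname{Tr}Jp_j$ bounded. Call an expression *basic* if it is given by a fixed formula whose constants are scalars and the $p_j$, and whose inverse bounds hold for all choices of projections. The expressions in (5), and the factors in their derivatives, are basic.

**Lemma 4.** *Let $Y,Y'$ be independent Gaussian Wigner elements, and put $Y_s=sY+\sqrt{1-s^2}\,Y'$. For basic $F$,*
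$$\mathbb EF(Y,Y_s)=\sum_jc_jp_j+o(1)$$
*in operator norm as $n\to\infty$. The scalars $c_j$ are continuous functions of $\lambda$, $s$ and $(\tau(p_i))_i$, and do not depend on the class. The convergence is uniform in all parameters.*

*Proof.* First consider a monomial in $Y^\#$, $Y_s^\#$ and the $p_j$, and induct on its degree. Gaussian integration by parts pairs its first random letter with a later one. By (2), this pair and the submonomial $B$ between them are replaced by $\tau(B)$ or $-\tau(JB)J$, times $1$ or $s$, up to $O(\Omega/n)$.

Both traces concentrate, by the Poincaré inequality. By induction, $\mathbb E\tau(JB)=o(1)$. So only pairings of a starred letter with an unstarred one survive. This is the moment recursion for circular elements. It is the same in all classes and has polynomial solutions $c_j$.

On $\{\|Y\|,\|Y_s\|\le t_0\}$, a basic expression is a uniform limit of polynomials independent of $n$. Indeed, use the exponential series, and use a Neumann series for $(F^*F)^{-1}$ in $F^{-1}=(F^*F)^{-1}F^*$. The complementary event contributes $o(1)$.

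The coefficients $c_j$ of the approximants are uniformly Cauchy, because every trace vector is a limit of class A decompositions with all $p_j\ne0$. The lemma follows. ∎

**Lemma 5.** *There are $c>0$ and $n_0$ such that, for a Gaussian Wigner element $Y$, $n\ge n_0$ and $0<\lambda\le\Lambda$,*
$$\|\mathbb E[u]\,\pi_s\|\le1-c\lambda^2.$$

*Proof.* For a unit vector $w$ we have $1-|\mathbb Euw|^2=\mathbb E|uw-\mathbb Euw|^2$.

Expand $u=1+\lambda u_1(Y)+O(\lambda^2\Omega)$. The map $u_1$ is real linear and is the identity on $\mathfrak k$. The components $Y_{\mathfrak k}$ and $Y_{\mathfrak p}$ are independent, so (2) gives
$$\mathbb E|u_1w|^2\ge\mathbb E|Y_{\mathfrak k}w|^2=\tfrac12+O(1/n).$$
This proves the lemma for $\lambda\le\lambda_0$, for some small $\lambda_0>0$.

Now let $\lambda\in[\lambda_0,\Lambda]$. By Lemma 4, $\mathbb Eu=\sum c_j\pi_j+o(1)$. Take a unit vector $w$ in a small block $j$. Since $u^*g$ is block upper triangular,
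$$\pi_{>j}\,g^{-1}uw=0,\qquad \pi_{<j}\,g^*uw=0.$$
For large $n$, one of these two projections has normalized trace at least $1/3$. Write the corresponding identity as $\pi huw=0$. The matrix $h$ has the law of $e^{\lambda Y}$.

The circular recursion gives $\mathbb E\,Y^{*m}\pi Y^{m'}=\mathbf 1_{m=m'}\tau(\pi)+o(1)$ for $(m,m')\ne(0,0)$. Hence $\mathbb E|\pi hw|^2\ge\lambda_0^2/3-o(1)$. Since $\|h\|$ is bounded outside an event of exponentially small probability,
$$\tfrac13\lambda_0^2|c_j|^2-o(1)\le\mathbb E|\pi h(c_jw-uw)|^2\le C(1-|c_j|^2)+o(1).$$
Thus $|c_j|$ stays away from $1$, uniformly for large $n$. ∎

## 4. A substitute for the random phase property

Now let $k\sim\nu$, where $\nu$ is stationary for the given model. All Wigner elements are taken independent of $k$. A *word of length $l$* is a product
$$\mathcal W=F_0\tilde D_1F_1\cdots\tilde D_lF_l,\qquad \tilde D_i=k^*D_ik,$$
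where the $D_i$ are arbitrary deterministic contractions and the $F_i$ are equivariant expressions in a family.

Let $(Z_i)$ be an orthonormal basis of $\mathfrak p_\alpha$, and let $x$ be a deterministic unit vector. Define two vectors, each in a space of bounded dimension:
$$\mathcal O_1(\mathcal W)=(\operatorname{Tr}Z_i\mathcal W)_i,\qquad \mathcal O_2(\mathcal W)=\pi_s\mathcal Wk^*x.$$

**Proposition 6.** *For words of bounded length,*
$$\|\mathcal O_1(\mathcal W)\|_q+\|\mathcal O_2(\mathcal W)\|_q\le C\delta,$$
*uniformly in $0<\lambda\le\Lambda$, in the $D_i$, and in $x$.*

*Proof.* For $n<n_0$ the claim is trivial. Otherwise let $\mathcal O$ be either observable. We induct on $l$, simultaneously for all $q$, all families and all expressions. The constants may depend on the size of the family and the complexity of the expressions.

**Step 1: reduction to constant letters.** Let $\overline{\mathcal W}$ be the word obtained by replacing each $F_i$ with its Gaussian mean, which lies in $\mathcal A$. We claim that
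$$\big\|\mathcal O(\mathcal W)-\mathbb E[\mathcal O(\mathcal W)\mid k]\big\|_q\le C\lambda\delta,\qquad \big\|\mathbb E[\mathcal O(\mathcal W)\mid k]-\mathcal O(\overline{\mathcal W})\big\|_q\le C\lambda^2\delta.\tag{10}$$

The first bound is Lemma 3, applied conditionally on $k$. For the second, Lemma 3 lets us assume that the family $\mathbf Y$ is Gaussian. If $l=0$, nothing remains to prove.

For $l\ge1$, evaluate $F_i$ at $\sqrt t\,\mathbf Y+\sqrt{1-t}\,\mathbf Y^{(i)}$, where the $\mathbf Y^{(i)}$ are independent copies of $\mathbf Y$. The conditional mean of the resulting word interpolates between $\overline{\mathcal W}$ and $\mathbb E[\mathcal W\mid k]$. By Gaussian integration by parts, its $t$-derivative is
$$\sum_{i<i'}\sum_a\mathbb E\big[F_0\tilde D_1\cdots(\partial_aF_i)\cdots(\partial_aF_{i'})\cdots F_l\,\big|\,k\big].$$
By (8) and (2), this equals $\lambda^2\operatorname{Av}$ of conditional means of terms of the forms
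$$\tau(\mathcal W_2)\,\mathcal W_1\mathcal W_3,\qquad \tau(J\mathcal W_2)\,\mathcal W_1J\mathcal W_3,\qquad O(\Omega/n).$$
The middle word $\mathcal W_2$ contains at least one $\tilde D$. So $\mathcal W_1\mathcal W_3$ and $\mathcal W_1J\mathcal W_3$ are words of length less than $l$. The traces are at most $\Omega$. Hölder's inequality and the induction hypothesis prove (10).

**Step 2: stationarity.** Let $\Theta$ be the supremum of
$$\|\mathcal O(A_0\tilde D_1A_1\cdots\tilde D_lA_l)\|_q$$
over contractions $A_i\in\mathcal A$, contractions $D_i$, and unit vectors $x$. It is finite. By (10), it suffices to prove $\Theta\le C\delta$. For $\mathcal O_1$ with $l=0$, formula (4) gives $\Theta=0$, so we exclude that case. We may also assume $A_0=A_0\pi_s$.

By stationarity and (6), we may replace $k$ with $Rku\ell$. Condition on $R$, and absorb it into the $D_i$ and $x$. The matrix $\ell$ commutes with every $A_i$, so its inner occurrences cancel. Its outer occurrences act isometrically on the vector $\mathcal O$. Thus $\ell$ drops out of $|\mathcal O|$ exactly.

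We are left with $|\mathcal O(\mathcal W')|$ for a word $\mathcal W'$ of length $l$. Its first letter is $A_0\pi_su^*$. Its other letters are $uA_iu^*$, except that the last is $uA_l$ for $\mathcal O_1$. By Lemma 5, the Gaussian mean of the first letter has norm at most $1-c\lambda^2$. The other means are contractions. Therefore
$$\|\mathcal O(\overline{\mathcal W'})\|_q\le(1-c\lambda^2)\Theta.$$

For random vectors with $\mathbb E[V\mid U]=0$ one has
$$\|U+V\|_q^2\le\|U\|_q^2+(q-1)\|V\|_q^2.$$
This standard inequality holds because $t\mapsto\|U+tV\|_q^2$ has zero derivative at $0$ and, by Hölder, second derivative at most $2(q-1)\|V\|_q^2$.

Apply it with $U=\mathbb E[\mathcal O(\mathcal W')\mid k]$ and use (10). The resulting bound is uniform in $R$, so
$$\Theta^2\le\big((1-c\lambda^2)\Theta+C\lambda^2\delta\big)^2+C\lambda^2\delta^2\le(1-c\lambda^2)\Theta^2+C'\lambda^2\delta^2,$$
where the last step is convexity. Hence $\Theta\le C\delta$. ∎

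## 5. Comparison with Gaussian disorder

Let $\gamma^{\rm G}$ be the Lyapunov vector for Gaussian $P$.

**Proposition 7.** *For every simple root, $|\alpha(\gamma)-\alpha(\gamma^{\rm G})|\le C\lambda^3n^{-6/5}$.*

*Proof.* Keep $k\sim\nu$ fixed in law, and apply (9) to $f=\Phi(Z(k^*Pk))$. At $t=1$ the mean is $\alpha(\gamma)$. At $t=0$ it is $\alpha(\gamma^{\rm G})$, by Gaussian invariance. We must bound the terms with $3\le m\le6$ in (9), uniformly in $t$.

Let $z_0=\operatorname{Tr}Z_0W$ be a coordinate of $Z$. By (8),
$$\partial_a^mz_0=(\lambda\sigma)^m\operatorname{Av}\operatorname{Tr}\big(QX_a^\#B_1\cdots B_{m-1}X_a^\#\big),\qquad Q=kF_mZ_0F_0k^*,\quad B_i=kF_ik^*.$$
The matrix $Q$ has bounded rank and norm at most $\Omega$.

Let $U,U'$ be products of boundedly many $B_i$'s and deterministic contractions, and let $x,x'$ be deterministic unit vectors. Proposition 6 gives
$$\|\operatorname{Tr}QU\|_q\le C\delta,\qquad \|\langle x,UQU'x'\rangle\|_q\le C\delta^2.\tag{11}$$
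The first bound uses $\mathcal O_1$. The second uses $\mathcal O_2$ on both sides of $Z_0=\pi_sZ_0\pi_s$.

The diagonal part $\operatorname{dg}B$ of a matrix is the average of $\epsilon B\epsilon$ over diagonal sign matrices $\epsilon$. So (11) remains true if $\operatorname{dg}$ is used a bounded number of times in forming $U$ and $U'$.

Since $X_a$ has bounded rank, (11) gives $\|\partial_a^mz_0\|_q\le C(\lambda\sigma)^m\delta^2$. Expand $\partial_a^m\Phi(Z)$ by the chain rule and sum over $a$.

* Terms with at least two differentiated coordinates contribute $O(\lambda^3n^{1/2}\delta^4)$.
* Terms with one differentiated coordinate and $m\ge5$ contribute $O(\lambda^3n^{-1/2}\delta^2)$.

Both are acceptable. As $|\nabla\Phi(Z)|\le\Omega$, it remains to prove that
$$\Sigma_m=\sum_a\kappa_{m,a}\operatorname{Tr}\big(QX_a^\#B_1\cdots B_{m-1}X_a^\#\big)$$
satisfies
$$\|\Sigma_3\|_2\le Cn\delta^{3/2},\qquad \|\Sigma_4\|_2\le Cn^{3/2}\delta^2.\tag{12}$$
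Indeed, these contribute $O(\lambda^3n^{-1/2}\delta^{3/2})=O(\lambda^3n^{-6/5})$.

**Reduction to matrix units.** Assign to each $a$ a pair $(i,j)$ describing its support. Each pair is used at most 16 times. The matrix $X_a^\#$ is a bounded combination of $E_{ij}$ and $E_{ji}$, possibly multiplied on either side by the permutation matrix of $i\mapsto i'$. Absorb these permutation matrices into $Q$ and the $B$'s, which preserves (11).

Then $\Sigma_m$ is a bounded sum of terms
$$\sum_{i,j}c_{ij}\operatorname{Tr}\big(QE^{(1)}B_1\cdots B_{m-1}E^{(m)}\big),\qquad E^{(l)}\in\{E_{ij},E_{ji}\},$$
where $c=(c_{ij})$ is deterministic with bounded entries. By renaming the indices, we may assume $E^{(1)}=E_{ij}$.

**The case $m=4$.** Suppose two consecutive units have the same orientation. Then some $(B_l)_{ij}$ or $(B_l)_{ji}$ occurs as a factor. We have $|B_l|\le\sqrt n\,\Omega$, and each entry of $Q$ is $O(\delta^2)$ in $L^q$. Cauchy–Schwarz over $(i,j)$ gives the bound $Cn^{3/2}\delta^2$.

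Otherwise the orientations alternate, and the term is
$$\sum_j(B_1)_{jj}(B_3)_{jj}\operatorname{Tr}\big(Q\operatorname{diag}(c_{\cdot j})\operatorname{dg}B_2\big).$$
By (11) its $L^2$ norm is at most $Cn\delta\le Cn^{3/2}\delta^2$.

**The case $m=3$.** If all three units have the same orientation, the term is $\sum c_{ij}Q_{ji}(B_1)_{ji}(B_2)_{ji}$. The matrix with entries $|(B_1)_{ji}(B_2)_{ji}|$ has row and column sums at most $\Omega$. Since $Q$ has bounded rank, Schur's test bounds the term by $\Omega$.

The other three patterns are
$$\begin{aligned}
\mathcal L_1(c)&=\sum c_{ij}Q_{ji}(B_1)_{jj}(B_2)_{ii}=\operatorname{Tr}\big(Q\,(\operatorname{dg}B_2)\,c\,(\operatorname{dg}B_1)\big),\\
\mathcal L_2(c)&=\sum c_{ij}Q_{ii}(B_1)_{jj}(B_2)_{ij}=\operatorname{Tr}\big(Q\operatorname{dg}[B_2(\operatorname{dg}B_1)c^t]\big),\\
\mathcal L_3(c)&=\sum c_{ij}Q_{ii}(B_1)_{ji}(B_2)_{jj}=\operatorname{Tr}\big(Q\operatorname{dg}[c\,(\operatorname{dg}B_2)B_1]\big).
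\end{aligned}$$
For every deterministic matrix $c$, each of them satisfies
$$\|\mathcal L(c)\|_2\le C\delta\|c\|,\qquad \|\mathcal L(c)\|_2\le C\delta^2\|c\|_{\rm tr},\tag{13}$$
where $\|\cdot\|_{\rm tr}$ is the trace norm.

The first bound follows directly from (11). For the second, it suffices to take $c=xx'^*$ with unit vectors $x,x'$. Then $\mathcal L_1$ is a matrix element covered by (11). The terms $\mathcal L_2$ and $\mathcal L_3$ have the form $\sum_iQ_{ii}x_iw_i$ with $|w|\le\Omega$. They are therefore at most $\Omega(\sum_i|x_i|^2|Q_{ii}|^2)^{1/2}$, whose $L^2$ norm is $O(\delta^2)$. This proves (13).

Our matrix has $|c|^2\le Cn^2$. Split its singular value decomposition at $\theta=n\delta^{1/2}$. This gives $c=c'+c''$ with $\|c'\|\le\theta$ and $\|c''\|_{\rm tr}\le Cn^2/\theta$. By (13),
$$\|\mathcal L(c)\|_2\le C(\delta\theta+\delta^2n^2/\theta)\le Cn\delta^{3/2}.$$
This proves (12) and the proposition. ∎

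## 6. The Gaussian spacings

**Proposition 8.** *Let $\alpha$ be the $i$-th simple root in the standard order. Then, uniformly in $n$,*
$$\alpha(\gamma^{\rm G})=\sigma^2\alpha(\rho)\big(\lambda^2+O(\lambda^4)\big).$$
*For fixed $\lambda$ and $n\to\infty$, uniformly in $i$,*
$$\alpha(\gamma^{\rm G})=\sigma^2\alpha(\rho)\big(v_\lambda(di/n)+o(1)\big).$$

*Proof.* By (6), (7) and Lemma 3,
$$\alpha(\gamma^{\rm G})=\alpha(\rho)\,\mathbb Ez^2+O(\lambda^4n^{-2}).\tag{14}$$
The number $\alpha(\rho)$ is bounded above and bounded away from zero.

**Small coupling.** For $m\le4$ and $|\lambda|\le\Lambda$, the variable $\partial_\lambda^mz$ is centered, by (7). It is $\operatorname{Av}$ of traces of $\hat\alpha$ against products of expressions and factors $Y^\#$. Its gradient in $Y$ therefore has Hilbert–Schmidt norm at most $\Omega$. The Poincaré inequality gives $\|\partial_\lambda^mz\|_2\le C\sigma$.

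So the fourth derivative of $\lambda\mapsto\mathbb Ez^2$ is $O(\sigma^2)$. This function is even, and $z=\lambda\langle\hat\alpha,Y\rangle+O(\lambda^2\Omega)$. Hence $\mathbb Ez^2=\sigma^2(\lambda^2+O(\lambda^4))$, which proves the first formula.

**Fixed coupling: independence of the class.** Regard $z=\langle\hat\alpha,W\rangle$ as a function on all complex matrices $Y$. It is $\Gamma$-invariant, so at points of $\mathfrak g$ its full gradient lies in $\mathfrak g$. The Gaussian covariance identity thus gives, with full gradients,
$$\sigma^{-2}\mathbb Ez^2=\int_0^1\mathbb E\langle\nabla z(Y),\nabla z(Y_s)\rangle\,ds.$$

For a small block $j$, put $\hat\alpha_j=\pi_j\hat\alpha$. Differentiating (5) gives
$$\nabla z=\sum_j\operatorname{Av}\,[F\hat\alpha_jF'].$$
Here $F,F'$ are basic expressions for the decomposition $(\pi_{<j},\pi_j,\pi_{>j})$, given by formulas independent of the class and of $j$. The inner product is therefore made up of terms
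$$\operatorname{Re}\operatorname{Tr}(\hat\alpha_jB\hat\alpha_{j'}B'),$$
with $B,B'$ basic in $(Y,Y_s)$.

Only boundedly many matrix elements of $B$ and $B'$ enter. By Lemma 3 we may replace $B,B'$ by their means, with error $o(1)$. By Lemma 4, the terms with $j\ne j'$ tend to zero. Those with $j=j'$ give $|\hat\alpha_j|^2$ times a continuous, class-independent function of $\tau(\pi_{<j})$.

Thus there is a single continuous function $w$ on $[0,1]$ such that, uniformly in the class and the root,
$$\sigma^{-2}\mathbb Ez^2=\sum_j|\hat\alpha_j|^2\,w(\tau(\pi_{<j}))+o(1).\tag{15}$$

**Identification of $w$.** In class A, formulas (14) and (15) read
$$n(\gamma^{\rm G}_i-\gamma^{\rm G}_{i+1})=w(i/n)+o(1).\tag{16}$$
We compare this with the global law of Newman and Kargin [N, K]:
$$\gamma^{\rm G}_i\to\tfrac12\log y(t)\qquad\text{as }i/n\to t\in(0,1).\tag{17}$$

For completeness, here is its proof in our case. Let $p$ project onto the last $n-i+1$ coordinates, and let $B=(pM^{-1}p)^{-1}$ on the range of $p$. By (3), $\gamma_i^{\rm G}=\frac12\mathbb E\log B_{ii}$. By Lemma 3 and unitary invariance, $B_{ii}$ concentrates at $\mathbb E\operatorname{Tr}B/(n-i+1)$.

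By Voiculescu's theorems [NS], $p$ and $M^{-1}$ are asymptotically free, and their $S$-transforms multiply. In particular, the normalized trace of $B$ has a limit $y$. For the limiting laws, put $\psi_A(\zeta)=\tau(\zeta A(1-\zeta A)^{-1})$. Multiplicativity says that
$$\psi_{pM^{-1}p}^{-1}(s)=\frac{1+s}{1-t+s}\,\psi^{-1}_{M^{-1}}(s),\qquad t-1<s<0.$$
As $\zeta\to-\infty$ we have $\psi_{pM^{-1}p}(\zeta)=t-1-(1-t)y/\zeta+O(\zeta^{-2})$. Letting $s\downarrow t-1$ gives $\psi_{M^{-1}}(-(1-t)y/t)=t-1$. This is equivalent to (1), and proves (17).

Summing (16) and using (17), we find $w=-y'/2y=v_\lambda$.

Finally, in any class, each small block has $\tau(\pi_{<j})$ within $O(1/n)$ of $di/n$ or of $1-di/n$. Since $v_\lambda(1-t)=v_\lambda(t)$ and $\sum_j|\hat\alpha_j|^2=1$, formulas (14) and (15) finish the proof. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** Combine Propositions 7 and 8, and recall that $n\sigma^2\rho$ has coordinates $\varrho_j$. The simple roots are $a_j-a_{j+1}$ and, in the symmetric classes, one of $a_r$, $2a_r$, $a_{r-1}+a_r$. This gives all the assertions directly, except in the last case.

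That case occurs for $O(N,N)$ and $O(2r,\mathbb C)$, where $\varrho_r=0$ and $\gamma_r$ is the absolute value of the last coordinate of $\gamma$. Put $\alpha_\pm=a_{r-1}\pm a_r$. Then
$$\gamma_{r-1}-\gamma_r=\min_\pm\alpha_\pm(\gamma),\qquad \gamma_r=\tfrac12|\alpha_+(\gamma)-\alpha_-(\gamma)|.$$
Since $\alpha_+(\rho)=\alpha_-(\rho)$, the assertions follow here too. ∎

**Proof of Theorem 2.** Condition on $P$, and let $Y=k^*Pk$ with $k$ Haar distributed on $K_0$. Formula (7) applies. For $m\le3$, the function $\partial_\lambda^mz$ is centered. By the gradient bound in §6, it is $C$-Lipschitz in $k$ for the Hilbert–Schmidt metric.

The group $K_0$ is a product of at most two groups of type $SO$, $U$ or $Sp$, of size comparable to $n$. On such groups, centered $C$-Lipschitz functions have $L^q$ norm $O(n^{-1/2})$ [M]. Since $z=0$ at $\lambda=0$, it follows that $\mathbb Ez^4=O(\lambda^4n^{-2})$ and
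$$\mathbb Ez^2=\lambda^2\,\mathbb E\langle\hat\alpha,k^*Pk\rangle^2+O(\lambda^3/n).$$

For $r\ge3$, the group $K_0$ acts irreducibly on $\mathfrak p_0$. By Schur's lemma the last expectation is $|P_0|^2/\dim\mathfrak p_0$. Averaging over $P$ gives $\alpha(\gamma)=\lambda^2s\sigma^2\alpha(\rho)+O(\lambda^3/n)$. We conclude as for Theorem 1. ∎
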